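\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\RR}{{\mathbb R}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\PtoF}{\cP\overset{\cP}{\longrightarrow}\cF}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ri}{ri}
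\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Covers and Feedback on Polytopes]{Covers and Piecewise Affine Feedback for Systems with Any Number of Inputs on Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose every state of an affine system on a polytope can be steered to a target on the boundary by open-loop control. We ask whether a piecewise affine state feedback can do the same. Lin and Broucke proved this for controllable systems with $n$ states and $n-1$ inputs, under a condition on how the target is reached. We treat any number of inputs. The answer is positive whenever the relative interior of the target can be reached. It is also positive for controllable systems when the polytope has no invariant face, and hence for all drift vectors outside finitely many hyperplanes. With $n-1$ inputs no hypothesis is needed. With $n-2$ inputs, an example shows that feedbacks built from an ordered sequence of regions can fail.
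\end{abstract}

\maketitle

\section{Introduction}

Reachability problems on polytopes are usually solved by piecewise affine feedback. This choice is justified only if it loses nothing, that is, if a problem solvable by open-loop control is also solvable in this class. Lin and Broucke \cite[Theorems 5.3, 6.5 and 7.1]{LB} established such a result for controllable hypersurface systems, which have $n$ states and $n-1$ inputs. When possible equilibria occur in the interior of the polytope, they also assume that no full-dimensional set of states is forced into a lower-dimensional part of the target.

This paper removes the restriction on the number of inputs. Let $\cP$ be a polytope, let $\cF$ be an $(n-1)$-dimensional polytope on its boundary, and suppose that all of $\cP$ can reach $\cF$ by open-loop control. Theorem~\ref{thm:equiv} gives a piecewise affine feedback under any one of the following conditions.
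\begin{enumerate}
\item[(a)] Every state outside $\cF$ can reach the relative interior of $\cF$.
\item[(b)] The system is controllable, and every invariant face of $\cP$ can be moved into $\cF$ along the input directions. For fixed $A$, $B$ and $\cP$, invariant faces occur only for drift vectors in finitely many hyperplanes.
\item[(c)] There are $n-1$ inputs.
\end{enumerate}
Case (c) is the theorem of \cite{LB} without either of its hypotheses. With no condition at all, a feedback exists that reaches any prescribed neighborhood of $\cF$. We also obtain a version in which trajectories must leave $\cP$ through a facet (Theorem~\ref{thm:exit}).

Our feedbacks, like those of \cite{LB}, lead the state through finitely many regions in a fixed order. We call them \emph{layered}. Theorem~\ref{thm:example} shows that for layered feedbacks (c) cannot be extended to $n-2$ inputs, even for controllable systems. We do not decide whether piecewise affine feedbacks that are not layered always suffice.

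The synthesis has three levels.
\begin{enumerate}
\item A sliding feedback brings the directly actuated coordinates to a prescribed piecewise affine function of the remaining ones, in finite time and within $\cP$.
\item In the space of the remaining coordinates, a finite ordered cover is built on any compact set that avoids a certain invariant set $\cZ$.
\item The set $\cZ$ is shown to be a finite union of polytopes, and the cover is completed by taking convex hulls with them.
\end{enumerate}

\subsection{Historical Overview and Related Literature}

The control-to-facet problem goes back to Habets and van Schuppen \cite{HVS04}. Solvability on a simplex by affine feedback was characterized in \cite{HVS06,RB06}, and continuous feedback was studied in \cite{B10}. For polytopes, Helwa and Broucke \cite{HB13,HB15} gave conditions based on flow functions, which are strictly monotone along closed-loop trajectories.

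Apart from \cite{LB}, the closest result is due to Broucke and Ganness \cite{BG}. They pass from open-loop controls to piecewise affine feedback for any number of inputs, provided the state space is a simplex and the possible equilibria in it form a face. Theorem~\ref{thm:exit} needs neither restriction. Its open-loop hypothesis is phrased differently, however: the other facet inequalities must hold until the exit facet has been crossed, whereas \cite{BG} imposes tangency conditions up to the exit time. It is therefore not a literal generalization.

Several ideas are borrowed. Covers with a priority rule come from \cite{LB}. Ordered patches with inward-pointing vector fields were introduced by Ancona and Bressan \cite{AB}. Priuli \cite{Pri} adapted them to state constraints, reaching a neighborhood of the target under an inward-pointing condition on the constraint set. The proximal normal test for invariance is classical \cite{CLSW}, as is sliding control \cite{Utk}.

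\subsection{Context and Motivation}

For a hypersurface system, the quotient of the state space by the input directions is a line. The triangulations of \cite{LB} are ordered along that line. With fewer inputs there is no such order, and the reachable sets are curved. General feedback constructions do not fill the gap. Trajectories may be forced to slide along faces of $\cP$, the target must be hit exactly, and it may contain equilibria that no control can remove. Near such equilibria a compactness argument does not yield a finite cover, which is the reason for the third level above.

\subsection{Notation and Organization}

For a convex set $C$ we write $\aff C$, $\lin C$, $\ri C$ and $T_C(x)$ for its affine hull, the direction space of that hull, its relative interior and its tangent cone at $x$. The \emph{carrier} of a point in a polytope or triangulation is the smallest face containing it. A \emph{polyhedral set} is a finite Boolean combination of half-spaces. A map is \emph{piecewise affine} if its domain is a finite union of polyhedral sets on each of which it is affine, and \emph{PL} if it is also continuous.

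We use standard facts about PL maps. They are Lipschitz on convex sets. The one-sided derivative $h'(x;v)$ of a PL map is piecewise affine in $(x,v)$. If a curve $x(t)$ has right derivative $v$, then $h(x(t))$ has right derivative $h'(x(t);v)$. The letter $C$ also denotes constants.

Section~\ref{sec:form} states the problem and Section~\ref{sec:reach} introduces $\cZ$. Sections~\ref{sec:track}--\ref{sec:coverZ} treat the three levels of the synthesis. Section~\ref{sec:equiv} compares feedback with open-loop control, and Section~\ref{sec:example} contains the example. Three lemmas are proved in the Appendix.

\section{Problem Formulation}\label{sec:form}

Let $\cP\subset\RR^n$ be an $n$-dimensional polytope and let $\cF\subset\cP$ be a nonempty polytope. Consider
\begin{equation}\label{eq:sys}
\dot x=Ax+a+Bu,\qquad \operatorname{rank}B=m,\quad 1\le m\le n-1,
\end{equation}
and put $\cB=\operatorname{Im}B$. A \emph{trajectory} is a solution of \eqref{eq:sys} under a locally integrable control. We write $\PtoF$ if from every point of $\cP$ some trajectory in $\cP$ reaches $\cF$ in finite time, possibly zero. This includes the piecewise continuous controls of \cite{LB}.

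\begin{definition}
Let $u(x)$ be a piecewise affine feedback and $f(x)=Ax+a+Bu(x)$. A \emph{solution} is a locally absolutely continuous curve in $\cP\setminus\cF$ with $\dot x=f(x)$ almost everywhere. The feedback \emph{achieves} $\PtoF$ if a solution starts at every point of $\cP\setminus\cF$, and every maximal solution tends to a point of $\cF$ in finite time.
\end{definition}

\begin{definition}
Such a feedback is \emph{layered} if there are compact polyhedral sets $\cF=\cX_0\subset\dots\subset\cX_r=\cP$ with the following property. For each $k\ge1$ there are a PL homeomorphism $h$ of $\RR^n$ and a PL vector field with flow $\psi_t$ such that, for every $x\in\cX_k\setminus\cX_{k-1}$, the curve $h^{-1}\psi_t h(x)$ meets $\cX_{k-1}$ in finite time, and until then is a solution contained in $\cX_k$.
\end{definition}

A feedback that is affine on simplices and passes from one simplex to the next in a fixed order is layered, with $h$ the identity. A feedback that achieves $\PtoF$ clearly provides open-loop controls. Our concern is the converse.

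\begin{problem}
Suppose $\PtoF$.
\begin{enumerate}
\item[(a)] Find conditions, valid for all $m$, under which a layered feedback achieves $\PtoF$.
\item[(b)] Determine whether such conditions can be dropped.
\end{enumerate}
\end{problem}

\section{Reachability on Polytopes}\label{sec:reach}

Put $d=n-m$ and choose coordinates $x=(y,z)\in\RR^d\times\RR^m$ with $\cB=\{0\}\times\RR^m$. Then $\dot y=g(x)$ with $g$ affine, while $\dot z$ can be assigned freely. Let
\[
\pi(x)=y,\qquad \cQ=\pi(\cP),\qquad \cE=\pi(\cF),
\]
and let $\cE^\circ$ be the interior of $\cE$ relative to $\cQ$, which may be empty. A point $x$ lies \emph{over} a set $\cS$ if $\pi x\in\cS$. We write $\bar y$ for the point of $\cQ$ nearest to $y$.

For a convex polyhedron $C\subset\RR^n$ and $y\in\pi(C)$, let $\rho_C(y,z)$ be the point of $C$ over $y$ that is nearest to $(y,z)$. The optimality conditions describe the graph of $\rho_C$ as a finite union of closed polyhedra, so $\rho_C$ is PL. For the same reason $y\mapsto\bar y$ is PL. We put $\rho=\rho_\cP$.

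A \emph{section} is a PL map $\sigma:\cQ\to\cP$ with $\pi\sigma(y)=y$. The section $\rho(\cdot,z)$ passes through any given $(y,z)\in\cP$. We fix a section $\sigma_0$ with
\[
\sigma_0(\cE)\subset\cF .
\]
For example, take $\sigma_0(y)=\rho(y,z)$, where $(y^*,z)=\rho_\cF(y^*,0)$ and $y^*$ is the point of $\cE$ nearest to $y$.

Call $x\in\cP$ \emph{blocked} if $g(x)\notin T_\cQ(\pi x)$. Since $y$ is continuously differentiable along trajectories, no trajectory from a blocked point stays in $\cP$ for positive time. Hence $\PtoF$ implies
\begin{itemize}
\item[(H1)] every blocked point lies in $\cF$.
\end{itemize}

A vector $\nu$ is a \emph{normal} to a closed set $\cS$ at $y\in\cS$ if, for some $r>0$, the point $y$ is a nearest point of $\cS$ to $y+r\nu$.

\begin{definition}
A \emph{trap} is a closed set $\cS\subset\cQ\setminus\cE^\circ$, possibly empty, such that $\nu\cdot g(x)\le0$ for every $x\in\cP$ over $\cS$ and every normal $\nu$ to $\cS$ at $\pi x$.
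\end{definition}

\begin{lemma}\label{lem:trap}
Let $\cS$ be a trap.
\begin{enumerate}
\item[(a)] Let $\tilde\cP\supset\cP$ be a convex polyhedron whose points over $\cS$ all lie in $\cP$; for instance $\tilde\cP=\cP$. A trajectory in $\tilde\cP$ that starts over $\cS$ stays over $\cS$.
\item[(b)] For every continuous $z(\cdot)$, the set $\cS$ is positively invariant for
\begin{equation}\label{eq:red}
\dot y=g(\rho(\bar y,z(t))).
\end{equation}
\end{enumerate}
Conversely, a closed subset of $\cQ\setminus\cE^\circ$ with property \textup{(b)} is a trap.
\end{lemma}

Property (b) is preserved by unions and closures. So there is a largest trap, which we denote by $\cZ$. The second condition for our synthesis is
\begin{itemize}
\item[(H2)] $\cZ\subset\cE$.
\end{itemize}
It permits invariant sets that meet the target only marginally. These turn out to be polyhedral.

\begin{lemma}\label{lem:struct}
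Under \textup{(H1)} and \textup{(H2)}, $\cZ$ is a finite union of polytopes $\cY$ such that $\cY=\cQ\cap\aff\cY$ and $g(x)\in T_\cY(\pi x)$ for every $x\in\cP$ over $\cY$.
\end{lemma}

\section{Control Synthesis along Sections}\label{sec:track}

On the image of a section $\sigma$, the coordinate $y$ obeys $\dot y=g(\sigma(y))$. The next lemma brings the state to that image as quickly as desired. It treats the coordinates of $z$ one after another, each faster than the preceding ones.

\begin{lemma}\label{lem:track}
For every section $\sigma$ there is a PL map $e:\RR^n\to\RR^m$ such that $h=(\pi,e)$ is a PL homeomorphism of $\RR^n$ and, for $x\in\cP$, $e(x)=0$ if and only if $x=\sigma(\pi x)$. For every $N>0$ there are $N_1,\dots,N_m\ge N$ and a piecewise affine feedback on $\cP$ whose closed-loop field $f$ has these properties, where $\sgn0=0$.
\begin{enumerate}
\item[(a)] $e_j'(x;f(x))=-N_j\sgn e_j(x)$ for all $x\in\cP$ and all $j$.
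\item[(b)] From each point of $\cP$ there starts a Lipschitz curve $x^*:[0,\infty)\to\cP$ which has right derivative $f(x^*(t))$ throughout every interval $[0,T)$ on which it meets no blocked point.
\item[(c)] $f(x)\in T_\cP(x)$ whenever $x$ is not blocked.
\end{enumerate}
\end{lemma}

\section{Cover with respect to $\cF$}\label{sec:coverF}

We now work in $\cQ$. Each member of the cover is a set $\{\delta\ge0\}$ together with a section along which $\delta$ increases, except where the target or an earlier member has already been reached.

\begin{definition}
A \emph{chain} is a finite list of pairs $(\delta_i,\sigma_i)$, $i\ge1$, together with a number $\kappa>0$. Each $\sigma_i$ is a section. Each $\delta_i$ is a minimum of finitely many affine functions on $\RR^d$ and is negative on $\cZ$. At every $y\in\cQ$ with $\delta_i(y)\ge0$, at least one of the following holds:
\begin{itemize}
\item[(C1)] $\sigma_i(y)\in\cF$;
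\item[(C2)] $\delta_j(y)\ge\kappa$ for some $j<i$;
\item[(C3)] $\delta_i'(y;g(\sigma_i(y)))\ge\kappa$.
\end{itemize}
\end{definition}

The idea of the next proof is that a chain can always be prolonged unless the uncovered set is a trap.

\begin{lemma}\label{lem:chain}
For every compact $\cK\subset\cQ\setminus\cZ$ there is a chain with $\max_i\delta_i\ge\kappa$ on $\cK$.
\end{lemma}

\begin{proof}
Let $W$ be the set of $y\in\cQ$ at which some function of some chain is positive. It is open in $\cQ$. Chains can be concatenated and $\kappa$ can be decreased, so the assertion holds for compact subsets of $W$. The closed set $\cS=\cQ\setminus W$ contains $\cZ$. It suffices to show that $\cS$ is a trap.

If $y_0\in\cE^\circ$, then for small $r>0$ the single pair $(r-|y-y_0|_\infty,\sigma_0)$ is a chain by (C1). Thus $\cS\cap\cE^\circ=\emptyset$.

Suppose $\nu$ is a unit normal to $\cS$ at $y_0$, and $\nu\cdot g(x_0)>0$ for some $x_0\in\cP$ over $y_0$. Then $y_0\notin\cZ$, since otherwise $\nu$ would be a normal to $\cZ$. For small $r$, the closed ball $D$ of radius $r$ about $y_1=y_0+r\nu$ meets $\cS$ only at $y_0$. Let $\sigma$ be a section through $x_0$. Choose an open ball $V$ about $y_0$, whose closure misses $y_1$, and $\kappa>0$ such that
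\[
\frac{y_1-y}{|y_1-y|}\cdot g(\sigma(y))\ge2\kappa\qquad(y\in V\cap\cQ).
\]
For small $\tau>0$, the closed ball $D'$ of radius $r+2\tau$ about $y_1$ misses $\cZ$, and $D'\setminus V$ misses $\cS$. Take a chain for the compact set $(D'\cap\cQ)\setminus V\subset W$. For a finite set $\mathcal N$ of unit vectors put
\[
\delta(y)=r+\tau+\min_{\mu\in\mathcal N}\mu\cdot(y-y_1).
\]
Then $\delta(y_0)\ge\tau$. If $\mathcal N$ is sufficiently dense in the sphere, then $\{\delta\ge0\}\subset D'$, and for $y\in V\cap\cQ$ every minimizing $\mu$ is so close to $(y_1-y)/|y_1-y|$ that $\mu\cdot g(\sigma(y))\ge\kappa$. Append $(\delta,\sigma)$ to the chain, keeping the smaller of the two constants. Condition (C3) holds in $V$ and (C2) holds outside $V$. So $y_0\in W$, a contradiction.
\end{proof}

\section{Cover with respect to $\cZ$}\label{sec:coverZ}

Assume (H1) and (H2). A chain stays away from $\cZ$, but a point near $\cZ$ is a convex combination of a point of $\cZ$ and a point covered by the chain. The first can be kept in $\cF$ forever, so the combination can imitate the second.

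Let $\YY$ be the family of polytopes in Lemma~\ref{lem:struct}. A \emph{$\cY$-representation} of $y\in\cQ$ is an expression
\[
y=\lambda y'+(1-\lambda)\eta,\qquad y'\in\cQ,\quad\eta\in\cY,\quad0\le\lambda\le1 .
\]
If $\cZ=\emptyset$, we take $\YY=\{\emptyset\}$ and allow only $\lambda=1$, $y'=y$, omitting all terms in $\eta$.

\medskip\noindent
{\bf Cover of $\cP$ with respect to $\cZ$:} (Let $\epsilon>0$ be small, and then $N$ large.)
\begin{enumerate}
\item Triangulate $\cQ$ with each $\cY\in\YY$ a subcomplex, and subdivide barycentrically. Let $\cK$ be the union of the simplices with no vertex in $\cZ$. Take a chain for $\cK$ from Lemma~\ref{lem:chain}.
\item For each $\cY$ and $i$, let $\delta_{\cY,i}(y)$ be the maximum of $\lambda\delta_i(y')$ over the $\cY$-representations of $y$. Select a maximizer as explained below, and put
\[
\sigma_{\cY,i}(y)=\lambda\sigma_i(y')+(1-\lambda)\sigma_0(\eta).
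\]
\item List the pairs $(\delta_{\cY,i},\sigma_{\cY,i})$ so that $i$ increases for each $\cY$, and append the pair $(1,\sigma_0)$. Denote the list by $(\hat\delta_k,\hat\sigma_k)$, $k=1,\dots,q$.
\item Let $e^k$ and $f_k$ be given by Lemma~\ref{lem:track} for $\hat\sigma_k$ and $N$. Put
\[
\theta_k(x)=\hat\delta_k(\pi x)-\epsilon|e^k(x)|_1,\qquad \Omega_k=\{x\in\cP:\theta_k(x)\ge0\}.
\]
\item At $x$ use the feedback with field $f_k$, where $k$ is the least index with $x\in\Omega_k$. We call this index \emph{active} at $x$.
\end{enumerate}

To carry out step (2), parametrize representations by $(\lambda,\lambda y',(1-\lambda)\eta)$. These parameters range over a polytope, on which $\lambda\delta_i(y')$ is concave and PL. Hence $\delta_{\cY,i}$ is concave and PL. Triangulate $\cQ$ so that it is affine on each simplex, choose maximizers at the vertices, and interpolate the parameters. By concavity the result is a maximizer everywhere. Since $\lambda\sigma_i(y')$ and $(1-\lambda)\sigma_0(\eta)$ are PL in the parameters, $\sigma_{\cY,i}$ is a section.

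If $y\in\cY$ and $\lambda>0$, then $y'\in\cQ\cap\aff\cY=\cY$, so $\delta_i(y')<0$. The maximizer at $y$ therefore has $\lambda=0$, and
\begin{equation}\label{eq:agree}
\sigma_{\cY,i}=\sigma_0\quad\text{on }\cY .
\end{equation}
The maps $e^k$ do not depend on $N$. So we may take $\epsilon$ small enough that $\theta_q>0$ on $\cP$, and then the $\Omega_k$ cover $\cP$.

\begin{lemma}\label{lem:flow}
For small $\epsilon$ and large $N$ there is $c>0$ with the following property. If $x\in\cP\setminus\cF$, $\theta_k(x)\ge0$, and $\theta_l(x)\le0$ for all $l<k$, then
\begin{equation}\label{eq:flow}
\theta_k'(x;f_k(x))>0,\qquad \theta_k'(x;f_k(x))\ge c\,\theta_k(x).
\end{equation}
If $\cZ=\emptyset$, then $\theta_k'(x;f_k(x))\ge c$, and this does not require \textup{(H1)}.
\end{lemma}

\begin{proof}
Let the index $l$ correspond to $(\cY,j)$, and let $\sigma$ be $\sigma_0$ or some $\sigma_{\cY,i}$. By \eqref{eq:agree}, the Lipschitz map $e^l\circ\sigma$ vanishes on $\cY$. Any $\cY$-representation of $y$ has $|y-\eta|\le\lambda\operatorname{diam}\cQ$, so $|e^l(\sigma(y))|_1\le C\lambda$. For $\cY=\emptyset$ this bound is trivial. Taking $\epsilon<\kappa/C$, we obtain
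\begin{equation}\label{eq:earlier}
\lambda>0\ \text{ and }\ \delta_j(y')\ge\kappa
\quad\Longrightarrow\quad
\theta_l(\sigma(y))\ge\lambda(\kappa-\epsilon C)>0 .
\end{equation}

Now let $x$ and $k$ be as in the statement, and put $y=\pi x$. If $e^k(x)\ne0$, Lemma~\ref{lem:track}(a) gives $\theta_k'(x;f_k(x))\ge\epsilon N-C'$, with $C'$ independent of $N$. This is at least $1$ for large $N$, and \eqref{eq:flow} follows because $\theta_k$ is bounded. It remains to treat $x=\hat\sigma_k(y)$, where $\theta_k'(x;f_k(x))=\hat\delta_k'(y;g(x))$.

Suppose $k=q$. Since $\sigma_0(y)\notin\cF$, we have $y\notin\cE$, and so $y\notin\cZ$. In the barycentric subdivision, the vertices of a simplex that lie in $\cZ$ all lie in one $\cY$. Hence $y$ has a $\cY$-representation with $\lambda>0$ and $y'\in\cK$. By \eqref{eq:earlier}, $\theta_l(x)>0$ for some $l<q$, contrary to assumption.

Suppose $k$ corresponds to $(\cY,i)$. Use the selected maximizer and write $x=\lambda x'+(1-\lambda)\sigma_0(\eta)$, where $x'=\sigma_i(y')$. We have $\sigma_0(\eta)\in\cF$ by (H2), while $x\notin\cF$. So $\lambda>0$ and $x'\notin\cF$. From $\lambda\delta_i(y')=\theta_k(x)\ge0$ we get $\delta_i(y')\ge0$. At $y'$, condition (C1) fails, and (C2) fails by \eqref{eq:earlier}. Thus (C3) holds.

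For small $t>0$ we have $y'+tg(x')\in\cQ$ by (H1), and $\eta+tg(\sigma_0(\eta))\in\cY$ by Lemma~\ref{lem:struct}. As $g$ is affine, these two points give a $\cY$-representation of $y+tg(x)$ with the same $\lambda$. Therefore
\[
\hat\delta_k'(y;g(x))\ge\lambda\,\delta_i'(y';g(x'))\ge\lambda\kappa .
\]
Since $\theta_k(x)\le\lambda\max_\cQ\delta_i$, this proves \eqref{eq:flow}.

If $\cZ=\emptyset$, then $\lambda=1$, and the functions $\hat\delta_k$ are the $\delta_i$ and the constant $1$. They are defined on all of $\RR^d$, so (C3) gives the bound directly.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cF\subset\cP$ be any polytope. If \textup{(H1)} and \textup{(H2)} hold, then a layered piecewise affine feedback achieves $\PtoF$.
\end{theorem}

\begin{proof}
We use the feedback above. Let $\cX=\cF\cup\Omega_1\cup\dots\cup\Omega_{k-1}$ and $x\in\Omega_k\setminus\cX$. Follow the curve of Lemma~\ref{lem:track}(b) for $f_k$. Until it meets the closed set $\cX$ it meets no blocked point. By \eqref{eq:flow}, during that time $\theta_k$ becomes positive at once and then grows at least exponentially. So the curve is a solution in $\Omega_k$, and it meets $\cX$ in finite time.

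To obtain layers, associate with each $s\in\{-1,0,1\}^m$ the closed set
\[
\Omega_{k,s}=\{x\in\Omega_k:\ \sgn e^k_j(x)\in\{0,s_j\}\text{ for all }j\}.
\]
Adjoin these sets to $\cX$ one at a time, in order of the number of nonzero entries of $s$. On the part newly adjoined we have $\sgn e^k=s$. In the coordinates $(y,e^k)$ the curve then follows the PL vector field $\dot y=g(x)$, $\dot e^k_j=-N_js_j$, until it meets $\cX$ or another component of $e^k$ vanishes. In both cases it has reached an earlier set. This is the layer property.

It remains to consider an arbitrary solution $x(t)$, $0\le t<T$. For almost every $t$, \eqref{eq:flow} shows that the function $\theta_k(x(\cdot))$ with active index has positive derivative at $t$. An absolutely continuous function has derivative zero almost everywhere on its zero set. Hence the active function is positive for almost every $t$.

Let $k$ be the least index for which $\theta_k(x(t_0))>0$ at some time $t_0$. By the preceding paragraph, smaller indices are active only on a null set. So $k$ is active at almost every time at which $\theta_k>0$. Then \eqref{eq:flow} gives
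\[
\theta_k(x(t))\ge e^{c(t-t_0)}\theta_k(x(t_0))\qquad(t\ge t_0),
\]
which forces $T<\infty$. The closed-loop field is bounded, so $x(t)$ has a limit as $t\to T$. If the limit is not in $\cF$, the solution can be continued by the first paragraph.
\end{proof}

\section{Equivalence with Open-Loop Control}\label{sec:equiv}

We now derive (H2) from open-loop reachability. An \emph{invariant face} is a set $\hat\cG=\cP\cap\pi^{-1}(\cG)$, where $\cG$ is a nonempty proper face of $\cQ$ and $g(\hat\cG)\subset\lin\cG$. For hypersurface systems these are the faces $\cB_z\cap\cP\subset\cO$ that appear in \cite[Section 3]{LB}.

\begin{theorem}\label{thm:equiv}
Let $\cF$ be an $(n-1)$-dimensional polytope on the boundary of $\cP$. Assume one of the following:
\begin{enumerate}
\item[(a)] from every point of $\cP\setminus\cF$ some trajectory in $\cP$ reaches $\ri\cF$;
\item[(b)] $(A,B)$ is controllable, and every invariant face is contained in $\cF+\cB$;
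\item[(c)] $m=n-1$.
\end{enumerate}
Then a layered piecewise affine feedback achieves $\PtoF$ if and only if $\PtoF$ by open-loop control.
\end{theorem}

\begin{proof}
Assume $\PtoF$. Then (H1) holds, and by Theorem~\ref{thm:main} it suffices to prove (H2). Let $\bar\cF$ be the facet containing $\cF$, with inequality $s(x)=\ell\cdot x+\ell_0\ge0$. Let $\tilde\cP$ be the polyhedron defined by the other facet inequalities. If $\cB$ is not parallel to $\bar\cF$, then $\pi$ maps $\aff\cF$ onto $\RR^d$, so $\cE$ is $d$-dimensional and $\pi(\ri\cF)\subset\cE^\circ$. Otherwise $s$ depends only on $y$, and $\cE$ lies on the boundary of $\cQ$.

\smallskip
\emph{Case} (a). Suppose $x_0\in\cP$ lies over $\cZ\setminus\cE$. Take a trajectory in $\cP$ from $x_0$ to $x(T)\in\ri\cF$. By Lemma~\ref{lem:trap}, $\pi x(T)\in\cZ$, so $\cB$ is parallel to $\bar\cF$. Thus $\tilde\cP$ and $\cP$ have the same points over $\cQ$.

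Suppose first that $\ell^TA^jB\ne0$ for some $j$. For any $\tau\in(0,T)$ there is then a solution of $\dot\xi=A\xi+Bv$ that vanishes on $[0,T-\tau]$ and has $\ell\cdot\xi(T)<0$. The point $x(T)$ is interior to $\tilde\cP$. So, for small $\tau$ and after scaling $\xi$ down, $x+\xi$ is a trajectory in $\tilde\cP$. It ends with $s<0$, contradicting Lemma~\ref{lem:trap}(a).

Otherwise $s(x(t))=\varphi(t,x(0))$ for every trajectory, where $\varphi$ is analytic in $t$, affine in $x(0)$ and independent of the control. Solving \eqref{eq:red} with constant $z$ and lifting by $\rho(\cdot,z)$ gives a trajectory $x(t)$ from $x_0$ that stays in $\cP$ forever. Hence $\varphi(\cdot,x_0)\ge0$. If this function is not identically zero, the point $x_1=\int_0^1x(r)\,dr\in\cP$ satisfies
\[
\varphi(t,x_1)=\int_t^{t+1}\varphi(r,x_0)\,dr>0\qquad(t\ge0),
\]
so it cannot reach $\cF$.

Hence $\varphi(\cdot,x_0)\equiv0$. Then $x_0\in\bar\cF$, and the affine function $\dot s(x)=\ell\cdot(Ax+a)$ vanishes at $x_0$. If $\dot s$ is negative somewhere on $\bar\cF$, then $x_0$ is a limit of blocked points and lies in $\cF$, which is false. So $\dot s\ge0$ on $\bar\cF$. Checking at the vertices gives $\dot s\ge-Cs$ on $\cP$, and no interior point of $\cP$ can reach $\cF$. This is again a contradiction.

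\smallskip
\emph{Case} (b). We first show that $\cZ$ has no interior point in $\RR^d$. Suppose $y_0$ is one, and take a trajectory $(y(t),z(t))$ in $\cP$ from a point over $y_0$ to $\cF$. The flow of \eqref{eq:red} is a homeomorphism of $\RR^d$ that maps $\cZ$ into itself and carries $y_0$ to a point of $\cE$. So $\cE$ meets the interior of $\cZ$. This is impossible, since either $\cE^\circ$ is dense in $\cE$ or $\cE$ lies on the boundary of $\cQ$.

Over each interior point of $\cQ$ lies an interior point of $\cP$. By controllability, the trajectories in $\cP$ from such a point reach an open set. In view of Lemma~\ref{lem:trap}(a) we conclude that
\begin{equation}\label{eq:bdry}
\cZ\subset\partial\cQ .
\end{equation}

Suppose $\cZ\setminus\cE\ne\emptyset$. Choose $y_0$ in this set whose carrier $\cG$ in $\cQ$ has the largest dimension. Then $\cG$ is a proper face, and all points of $\cZ$ near $y_0$ lie in $\cG$. Choose $x_0$ over $y_0$ in the relative interior of $\hat\cG=\cP\cap\pi^{-1}(\cG)$. Lemma~\ref{lem:trap}(b) gives $g(x_0)\in\lin\cG$.

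Let $\mu$ be the inward normal of a facet of $\cQ$ containing $\cG$. Points near $x_0$ are not in $\cF$ and so are not blocked. Thus the affine function $\mu\cdot g$ is nonnegative on $\hat\cG$ near $x_0$. It vanishes at $x_0$, and hence on all of $\hat\cG$. So $\hat\cG$ is an invariant face. But $x_0\notin\cF+\cB$, contrary to (b).

\smallskip
\emph{Case} (c). Here $\cQ$ and $\cE$ are intervals. Suppose, by symmetry, that $\cZ$ has a point $y_0>b:=\max\cE$. A trajectory from over $y_0$ to $\cF$ shows that $b\in\cZ$. Either $\cE$ has positive length or $b$ is the left endpoint of $\cQ$. In both cases $-1$ is a normal to $\cZ$ at $b$. So $g\ge0$ at all points of $\cP$ over $b$. Since $\rho$ is Lipschitz, $g(y,z)\ge-C(y-b)$ on $\cP\cap\{y\ge b\}$. Then $b$ cannot be reached from $y_0$ in finite time, a contradiction.
\end{proof}

\begin{corollary}
Let $\cF$ be as in Theorem~\ref{thm:equiv}, and suppose $\PtoF$.
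\begin{enumerate}
\item[(a)] If $(A,B)$ is controllable and $a$ lies outside a finite union of hyperplanes determined by $A$, $B$ and $\cP$, then a layered feedback achieves $\PtoF$.
\item[(b)] For any $A$, $a$, $B$, and any polytope $\cF'\subset\cP$ that is a neighborhood of $\cF$ in $\cP$, a layered feedback achieves $\cP\overset{\cP}{\longrightarrow}\cF'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For each proper face $\cG$ of $\cQ$, the condition $g(\hat\cG)\subset\lin\cG$ confines $a$ to a proper affine subspace. Apply Theorem~\ref{thm:equiv}(b).

(b) By continuity of $\rho$, the set $\cE$ lies in the interior of $\pi(\cF')$ relative to $\cQ$. By Lemma~\ref{lem:trap}(a), the largest trap for $\cF'$ is empty. Apply Theorem~\ref{thm:main}.
\end{proof}

When reachability problems are placed in sequence, trajectories must leave the polytope and not merely touch the target. The same construction handles this. In the next statement, solutions are allowed to pass through $\cF$.

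\begin{theorem}\label{thm:exit}
Let $\cF$ be a facet with inequality $s\ge0$, and let $\tilde\cP$ be defined by the other facet inequalities. Suppose that from every point of $\cP$ some trajectory in $\tilde\cP$ reaches $\{s<0\}$. Then there is a piecewise affine feedback on $\cP$ whose closed-loop field $f$ satisfies the following.
\begin{enumerate}
\item[(a)] $f(x)\in T_{\tilde\cP}(x)$ for all $x\in\cP$, and $\inf_\cP|f|>0$.
\item[(b)] Every solution that is maximal among solutions in $\cP$ is defined on a compact interval $[0,T]$ and has $x(T)\in\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in the polytope $\cP'=\tilde\cP\cap\{s\ge-1\}$, with targets $\cF_\tau=\cP'\cap\{s\le-\tau\}$ for small $\tau>0$. The corresponding largest traps $\cZ_\tau$ decrease as $\tau\downarrow0$. If $x\in\cP'$ and $s(x)<-\tau$, then $\pi x$ is interior to $\pi(\cF_\tau)$ relative to $\pi(\cP')$. By the hypothesis and Lemma~\ref{lem:trap}(a), the $\cZ_\tau$ therefore have empty intersection. By compactness, some $\cZ_\tau$ is empty.

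Construct the feedback of Section~\ref{sec:coverZ} for $(\cP',\cF_\tau)$ and restrict it to $\cP$. By hypothesis no point of $\cP$ is blocked in $\cP'$, so Lemma~\ref{lem:track}(c) gives $f(x)\in T_{\tilde\cP}(x)$. The last assertion of Lemma~\ref{lem:flow} applies at every point of $\cP$. Since the $\theta_k$ are Lipschitz, it bounds $|f|$ from below.

The last two paragraphs of the proof of Theorem~\ref{thm:main} show that a solution in $\cP$ lasts only a finite time and has a limit. From a point of $\cP\setminus\cF$, the curve of Lemma~\ref{lem:track}(b) for the active index stays in $\cP$ for a short time and keeps that index. So a maximal solution can end only on $\cF$.
\end{proof}

\section{Systems with $n-2$ Inputs}\label{sec:example}

The next result shows that Theorem~\ref{thm:equiv}(c) is sharp in the number of inputs. It also shows that the conditions on all points in (a) and on invariant faces in (b) cannot be omitted. The example satisfies both hypotheses of \cite{LB} recalled in the Introduction.

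\begin{theorem}\label{thm:example}
For every $n\ge5$ there are a controllable system with $n-2$ inputs, a polytope $\cP$ and a facet $\cF$ with the following properties. We have $\PtoF$ by piecewise continuous controls, and every point outside one proper face can reach $\ri\cF$. No layered feedback achieves $\PtoF$.
\end{theorem}

\begin{proof}
Consider the controllable system
\[
\dot y_1=z_1-y_1,\qquad\dot y_2=z_2-y_2,\qquad\dot z=u\in\RR^{n-2}.
\]
Define $\cP$ by
\begin{gather*}
|y_1|\le1,\qquad|z_1|\le1,\qquad|z_2|\le y_2\le1,\qquad|z_j|\le1\quad(j\ge4),\\
-2\le z_3\le\min\{0,\ y_2-|y_1|-|z_1|\},
\end{gather*}
and let $\cF=\cP\cap\{z_3=0\}$.

To reach $\cF$, first move $z_1$ and the $z_j$, $j\ge4$, linearly to zero. Keep $z_2=\gamma(t)y_2$, where $|\gamma|\le1$ and $\gamma$ also moves linearly to zero. Wait until $|y_1|$ is small, with value $y_1^*$. Restarting the clock, follow $y_1=y_1^*p(t)$ and $z_1=\dot y_1+y_1$ for one unit of time, where $p$ is a polynomial with $p(0)=1$, $p'(0)=-1$ and $p(1)=p'(1)=0$. Throughout, let $z_3$ be the minimum of its initial value and $y_2-|y_1|-|z_1|$. We now have $y_1=z_1=0$, and we raise $z_3$ to $0$. This trajectory is piecewise analytic and stays in $\cP$. It ends in $\ri\cF$ if initially $y_2>0$.

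Let $\cG=\cP\cap\{y_2=0\}$ and $\Lambda=\{y_1=z_1=0\}$. Since $\dot y_2\le0$ on $\cP$, a trajectory in $\cP$ cannot leave $\cG$. Also $\cF\cap\cG\subset\Lambda$.

Suppose a layered feedback exists. Let $k\ge1$ be the least index for which $\cS=\cX_k\cap\cG$ is not contained in $\Lambda$, and let $h$ and $\psi_t$ belong to this layer. From any $x\in\cS\setminus\Lambda$, the curve $h^{-1}\psi_th(x)$ stays in $\cS$ until it meets $\cX_{k-1}\cap\cG\subset\Lambda$. Call its first point in $\Lambda$ an \emph{arrival point}.

Triangulate $\cS$ with $\cS\cap\Lambda$ a subcomplex. Among the carriers of arrival points choose one, $\Delta\subset\Lambda$, of largest dimension $j$. The set $\cS\setminus\Lambda$ lies in the image of the locally Lipschitz map $(x,t)\mapsto h^{-1}\psi_{-t}h(x)$, with $x$ in the $j$-skeleton and $t\in\RR$. So it has dimension at most $j+1$. Consequently, a simplex that contains $\Delta$ and is not contained in $\Lambda$ has exactly one vertex outside $\Delta$. Its projection to the $(y_1,z_1)$-plane is a segment issuing from the origin.

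A curve arriving in $\ri\Delta$ spends its last moments in these finitely many simplices. Its projection therefore reaches the origin in finite time along a single ray:
\[
(y_1,z_1)=r(t)(\alpha,\beta),\qquad r(t)>0,\quad(\alpha,\beta)\ne0 .
\]
The equation for $y_1$ reads $\alpha\dot r=(\beta-\alpha)r$. It forces $\alpha\ne0$, so $r$ is an exponential and cannot vanish in finite time. This is a contradiction.
\end{proof}

\section{Conclusion}

Open-loop reachability on a polytope can be converted into piecewise affine feedback for any number of inputs, provided the largest trap lies in the projection of the target. This condition holds when the relative interior of the target is reachable, for controllable systems with generic drift, and always for hypersurface systems. From $n-2$ inputs on, layered feedbacks can fail.

Two questions remain. Theorem~\ref{thm:example} does not exclude feedbacks under which a trajectory that misses the target returns to an earlier region and tries again, and we have not determined whether these always suffice. Also, Lemma~\ref{lem:chain} rests on compactness and gives no bound on the number of regions.

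\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:trap}}
Let $y_0$ be a point of $\cS$ nearest to $y(t)$. Put $x_0=\rho_{\tilde\cP}(y_0,z(t))$ in case (a) and $x_0=\rho(y_0,z(t))$ in case (b). In both cases $x_0\in\cP$ and $|\dot y(t)-g(x_0)|\le C|y(t)-y_0|$. The vector $y(t)-y_0$ is a normal to $\cS$ at $y_0$. So the upper right derivative of $\dist(y(t),\cS)^2$ is at most
\[
2(y(t)-y_0)\cdot\dot y(t)\le2C\dist(y(t),\cS)^2 .
\]
Gronwall's inequality gives (a) and (b).

Conversely, suppose $\nu$ is a normal at $y$ and $\nu\cdot g(y,z)>0$ with $(y,z)\in\cP$. The solution of \eqref{eq:red} from $y$ with this constant $z$ enters the open ball of radius $r|\nu|$ about $y+r\nu$. That ball misses $\cS$, so (b) fails.\qed

\subsection*{Proof of Lemma~\ref{lem:struct}}
Let $\Phi$ be a face of $\cE$, possibly $\cE$ itself. Let $\cG$ be the smallest face of $\cQ$ containing $\Phi$, and put $M=\aff(\cP\cap\pi^{-1}\cG)$. Then $\ri\Phi\subset\ri\cG$. Over each $y\in\ri\Phi$, the points of $\cP$ affinely span $M\cap\pi^{-1}(y)$.

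Call a nonempty affine subspace $L\subset\aff\Phi$ \emph{admissible} if
\[
g(M\cap\pi^{-1}L)\subset\lin L .
\]
Since $g$ is affine and $\pi(M)\supset\aff\Phi$, the affine hull of two admissible subspaces is admissible. So if there is one, there is a largest one, $L_\Phi$. Let $\YY$ consist of the polytopes $\cQ\cap L_\Phi$ for those $\Phi$ such that $L_\Phi$ meets $\cZ\cap\ri\Phi$.

\emph{The members of $\YY$ cover $\cZ$.} If not, use (H2) to choose an uncovered $y_0\in\cZ$ whose carrier $\Phi$ in $\cE$ has the largest dimension. Points of $\cZ$ near $y_0$ are uncovered, and their carriers contain $\Phi$. Hence $\cZ\cap V\subset\ri\Phi$ for some open neighborhood $V$ of $y_0$. Put $L=\aff(\cZ\cap V)$. By Lemma~\ref{lem:trap}(b), $g(x)\in\lin L$ for all $x\in\cP$ over $\cZ\cap V$. These points span $M\cap\pi^{-1}L$, so $L$ is admissible. Then $y_0\in L_\Phi$, a contradiction.

\emph{Each member has the stated properties and lies in $\cZ$.} Let $\cY=\cQ\cap L\in\YY$, where $L=L_\Phi$. Since $L\subset\aff\Phi$ meets $\ri\Phi$, the set $\Phi\cap L$ has interior in $L$. Thus $\aff\cY=L$. Moreover $\cY\subset\cG$, so $g(x)\in\lin L$ for all $x\in\cP$ over $\cY$.

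A point $y\in\cE$ belongs to $\cE^\circ$ exactly when $T_\cE(y)=T_\cQ(y)$. Both cones are constant on $\ri\Phi$, which contains a point of $\cZ$. So $\ri\Phi$, and hence $\Phi$, misses $\cE^\circ$. Since $\cY\cap\cE\subset\Phi$, we get
\[
\cY\cap\cE^\circ=\emptyset .
\]

Suppose $x\in\cP$ lies over $y\in\cY$ and $w=g(x)\notin T_\cY(y)$. Then $w$ points strictly out of some facet $\cY'$ of $\cY$ through $y$. After a small perturbation of $x$ we may assume $y\in\ri\cY'$. Each point of $\cY'$ near $y$ has a point of $\cP$ over it near $x$, and that point is blocked. By (H1), $\cE$ contains a neighborhood of $y$ in $\cY'$. It also contains a point of $\cY\setminus\cY'$, because $\Phi\cap L$ has interior in $L$. Hence $T_\cE(y)\supset T_\cY(y)$, and in particular $-w\in T_\cE(y)$.

Now let $y'\in\cQ$ be close to $y$. As $w\notin T_\cQ(y)$, the ray $y'+tw$, $t\ge0$, leaves $\cQ$ at a point $y''$ close to $y$, through a facet out of which $w$ points strictly. There is a point of $\cP$ over $y''$ close to $x$, and it is blocked. So $y''\in\cE$, and
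\[
y'-y=(y''-y)-tw\in T_\cE(y).
\]
Thus $T_\cQ(y)=T_\cE(y)$ and $y\in\cE^\circ$, a contradiction.

We conclude that $g(x)\in T_\cY(\pi x)$ over $\cY$. Being convex and disjoint from $\cE^\circ$, the set $\cY$ is then a trap, so $\cY\subset\cZ$.\qed

\subsection*{Proof of Lemma~\ref{lem:track}}
Let $\cP^j$ be the projection of $\cP$ to the coordinates $(y,z_1,\dots,z_j)$, so that $\cP^0=\cQ$ and $\cP^m=\cP$. There are globally defined PL functions $\alpha_j$, $\beta_j$ with
\[
\cP^j=\{(p,z_j):\ p\in\cP^{j-1},\ \alpha_j(p)\le z_j\le\beta_j(p)\}.
\]
Let $\sigma^j$ be the $z_j$-component of $\sigma$. Put $p_j=(\bar y,z_1,\dots,z_{j-1})$ and
\[
\zeta_j=\max\bigl\{\alpha_j(p_j),\ \min\{\sigma^j(\bar y),\beta_j(p_j)\}\bigr\},\qquad e_j=z_j-\zeta_j .
\]
The map $h=(\pi,e)$ is triangular, so it is a PL homeomorphism. In its inverse, $z_j$ is a PL function of $(\bar y,e_1,\dots,e_j)$. For $y\in\cQ$, induction on $j$ shows that $e=0$ if and only if $(y,z)=\sigma(y)$.

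In the coordinates $(y,e)$ consider
\begin{equation}\label{eq:slide}
\dot y=g(\bar y,z),\qquad\dot e_j=-N_j\sgn e_j .
\end{equation}
Let $f$ be the image of this field under the directional derivative of $h^{-1}$. It is piecewise affine and satisfies (a). On $\cP$ its $y$-component is $g(x)$, so there it equals $Ax+a+Bu(x)$ for a piecewise affine $u$.

Start \eqref{eq:slide} at a point of $\cP$. Each $e_j$ moves to zero at speed $N_j$ and stays there, and $y$ solves a Lipschitz equation. The curve $(y,z)$ has right derivative $f(y,z)$ at all times. Since $\bar y\in\cQ$ and $e$ is bounded, $|\dot y|$ is bounded independently of the $N_j$ and of the initial point. So the speed of $p_j$ is bounded in terms of $N_1,\dots,N_{j-1}$. Choose $N_j\ge N$ successively, larger than the resulting bounds on the speeds of $\alpha_j(p_j)-\zeta_j$ and $\beta_j(p_j)-\zeta_j$.

We claim that $x^*=(\bar y,z)$ stays in $\cP$. Assume inductively that $p_j$ stays in $\cP^{j-1}$. Then the interval
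\[
[\,\alpha_j(p_j)-\zeta_j,\ \beta_j(p_j)-\zeta_j\,]
\]
always contains $0$, and initially it contains $e_j$. Its endpoints move more slowly than $e_j$ approaches $0$, so it contains $e_j$ forever. This says that $(p_j,z_j)$ stays in $\cP^j$, and the claim follows.

While $x^*$ is not blocked, $g(x^*)\in T_\cQ(\bar y)$, and so
\[
\frac{d}{dt}\,|y-\bar y|^2=2(y-\bar y)\cdot g(x^*)\le0 .
\]
Hence $y=\bar y$ during that time, which proves (b). Finally, if the initial point $x$ is not blocked, then $g(x)\in T_\cQ(\pi x)$, so $\bar y$ has right derivative $g(x)$ at time zero. Thus $f(x)$ is the initial velocity of the curve $x^*$ in $\cP$, which proves (c).\qed

\end{document}
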